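\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\asym}{\mathbf{ASym}}
\DeclareMathOperator{\TV}{20V}
\newcommand{\lH}{\mathsf{H}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lV}{\mathsf{V}}

\title[The twenty-vertex conjectures of Di Francesco and Guitter]
{A Littlewood-type identity and the twenty-vertex conjectures of Di Francesco and Guitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Di Francesco and Guitter that the twenty-vertex configurations on a square with domain wall boundary conditions of type~3 are equinumerous with the domino tilings of a triangle, together with their extension of this conjecture to all pentagons. More generally, we give a determinant for a three-parameter family in which a part of the boundary is free. The proof expands the partition function in inhomogeneous Robbins functions and evaluates the contributions of two adjacent walls by the same Littlewood-type identity.
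\end{abstract}

\maketitle

\section{Introduction}

By the classical formula of Kasteleyn \cite{Kas61} and of Temperley and Fisher \cite{TF61}, a $2n\times 2n$ square has $2^n b_n^2$ domino tilings, where
\begin{equation}\label{eq:bn}
b_n=\prod_{1\le i<j\le n}\left(4\cos^2\frac{i\pi}{2n+1}+4\cos^2\frac{j\pi}{2n+1}\right).
\end{equation}
The numbers $b_n=1,3,29,901,\dots$ themselves count the tilings of one half of the square, a triangle with a zigzag side \cite{Pac97}. Di Francesco and Guitter \cite{DFG20} observed the same numbers in the \emph{twenty-vertex model}, which is the ice model on the triangular lattice. They conjectured that $b_n$ is the number of its configurations on an $n\times n$ grid with their third type of domain wall boundary conditions (DWBC3). They also extended the grid to a pentagon with $k$ additional rows, and conjectured that this corresponds to raising the top side of the triangle by $k$.

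In this paper, we prove both conjectures. Let $\TV(m,n,k)$ be the number of twenty-vertex configurations on a grid with $n$ columns and $m+n+k$ rows in which $n$ paths enter from the west through any $n$ of the top $m+n$ rows and leave through the bottom of the $n$ columns; the precise definition is in Section~\ref{sec:twenty}. The pentagons are the case $m=0$, and the square is the case $m=k=0$. As in \cite{DFG20}, we encode domino tilings by families of nonintersecting \emph{Schr\"oder paths}, that is, vertex-disjoint paths with steps $(1,1)$, $(1,-1)$ and $(2,0)$. The pentagon conjecture is then the case $r=0$ of the following theorem.

\begin{thm}\label{thm:paths}
Let $n\ge1$ and $k,r\ge0$ be integers. Then $\TV(2r,n,k)$ is the number of families of nonintersecting Schr\"oder paths from $(0,2i)$ to $(2i+1+r,\,2i+1-r)$, $0\le i\le n-1$, whose height never exceeds $2n-1+k$.
\end{thm}

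For the square, we obtain the conjectured product and with it the free energy.

\begin{cor}\label{cor:square}
For all $n\ge1$, we have $\TV(0,n,0)=b_n$. In particular, $n^{-2}\log \TV(0,n,0)$ tends to $2G/\pi$, where $G$ is Catalan's constant.
\end{cor}

Both statements are derived from a determinant that holds for either parity of $m$. We write $\langle x^j\rangle f(x)$ for the coefficient of $x^j$ in a power series $f(x)$.

\begin{thm}\label{thm:det}
Let $n\ge1$ and $m,k\ge0$ be integers, and let $\xi=x(1+x)/(1-x)$. Then
\begin{equation}\label{eq:det}
\TV(m,n,k)=\det_{0\le i,j\le n-1}\left(\langle x^{2j+1}\rangle\,\frac{\xi^{i}-\xi^{2n+k-i}}{(1-x)^{m+1}}\right).
\end{equation}
\end{thm}

Let us compare this with earlier work. If $k\ge n-1$, then the term $\xi^{2n+k-i}$ does not contribute, the pentagon degenerates to a quadrangle, and the height restriction is void. For $m=0$, this case was proved by Di Francesco \cite{DF21}, who reduced it to the six-vertex model with a U-turn boundary; his refined enumeration also reaches the values of $k$ just below $n-1$. The product formula that he conjectured for the quadrangle was established in \cite{KKS25,CHK23}. Fischer and Schreier-Aigner \cite{FS24} met the same numbers in a signed enumeration of arrowed Gelfand--Tsetlin patterns. Yoshida \cite{Yos} explained this coincidence and deduced a formula for quadrangles with a free west boundary. To our knowledge, the conjectures for the square and for general pentagons have remained open. Their difficulty is that the diagonal lattice lines run from the west wall to the south wall, so that the two walls interact. The pentagons relate to the quadrangle much as Gog trapezoids relate to alternating sign matrices, and Theorem~\ref{thm:paths} is a twenty-vertex counterpart of Zeilberger's Gog--Magog theorem \cite{Zei96}.

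Our method comes from the work of Fischer and H\"ongesberg \cite{FH25}, who summed modified Robbins polynomials over all strictly increasing indices and recognized the result as a six-vertex partition function. They read off a recursion from the antisymmetrizer, interpret it as the expansion of a Pfaffian along a column, and remove that column by elementary operations. We use this scheme, with a determinant in place of the Pfaffian, for a sum that is adapted to a wall of the twenty-vertex model. The main new step is to apply the resulting identity to both walls at once. The south wall leaves only $2^n$ terms in the expansion of the partition function, and the west wall turns each of them into a determinant. For the uniform twenty-vertex weights, these $2^n$ determinants add up to a single one.

\subsection*{Outline of the paper}
Section~\ref{sec:twenty} defines the configurations. In Section~\ref{sec:robbins}, we introduce inhomogeneous Robbins functions, and in Section~\ref{sec:littlewood} we prove the Littlewood-type identity. In Section~\ref{sec:six}, we deform the twenty-vertex model into a six-vertex model with spectral parameters and evaluate its partition function. Theorem~\ref{thm:det} follows in Section~\ref{sec:proof}, and Theorem~\ref{thm:paths} and Corollary~\ref{cor:square} in Section~\ref{sec:domino}. We end with two open problems.

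\section{Twenty-vertex configurations}\label{sec:twenty}

Put $N=m+n+k$ and consider the grid with vertices $(j,h)$, where $1\le j\le n$ and $1\le h\le N$. The vertex $(j,h)$ has three incoming edges, from $(j-1,h)$, $(j-1,h+1)$ and $(j,h+1)$, and three outgoing edges, to $(j+1,h)$, $(j+1,h-1)$ and $(j,h-1)$. An edge with only one endpoint in the grid is called \emph{external}.

\begin{dfn}
A \emph{twenty-vertex configuration} is a set of \emph{occupied} edges such that each vertex of the grid has equally many occupied incoming and outgoing edges. We denote by $\TV(m,n,k)$ the number of configurations with the following boundary conditions:
\begin{itemize}
\item the $n$ vertical external edges below the bottom row are occupied;
\item the horizontal external edges entering the rows $k+1,\dots,N$ are unconstrained;
\item all other external edges are empty.
\end{itemize}
\end{dfn}

There are $1+9+9+1=20$ local states, and the occupied edges form $n$ paths that may touch at vertices. If $m=0$, all $n$ unconstrained edges must be occupied. In a triangle at the south-west corner the paths are forced to be vertical, and removing this triangle leaves the pentagon of \cite{DFG20}.

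\begin{exm}
Let $n=2$, and let the paths enter in the rows $h_1<h_2$. The lower path runs straight down. The upper path leaves the first column in one of the rows $h_1,\dots,h_2$ by a horizontal or a diagonal edge, the latter being forbidden in row~$1$. Hence $\TV(0,2,0)=3$, $\TV(0,2,1)=4$ and
\[
\TV(1,2,0)=3+5+4=\det\begin{pmatrix}2&4\\1&8\end{pmatrix},
\]
in accordance with \eqref{eq:det}. For $m=0$ and $k=0,\dots,n-1$, the determinant gives $29,56,60$ if $n=3$, and $901,2640,3268,3328$ if $n=4$.
\end{exm}

\section{Inhomogeneous Robbins functions}\label{sec:robbins}

Throughout, we set $\gamma=\pi/4$ and $[\theta]=\sqrt2\sin\theta$. Thus $[\gamma]=1$ and
\begin{equation}\label{eq:trig}
[\alpha][\beta]=\cos(\alpha-\beta)-\cos(\alpha+\beta).
\end{equation}
All three-term identities between brackets that we use are instances of \eqref{eq:trig}, after inserting a factor $[\gamma]$ where needed. We write $\asym$ for the signed sum over all permutations of the variables with indices $1,\dots,n$.

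\begin{dfn}
Let $z=(z_1,\dots,z_L)$, and let $\mu=\{\mu_1<\dots<\mu_n\}\subseteq\{1,\dots,L\}$. The \emph{inhomogeneous Robbins function} in $u=(u_1,\dots,u_n)$ is
\[
F_\mu(u;z)=\frac{\asym\left[\prod_{i<j}[u_i-u_j+\gamma]\prod_{i}\varphi_{\mu_i}(u_i)\right]}{\prod_{i<j}[u_i-u_j]},
\qquad
\varphi_p(t)=\frac1{[z_p-t+\gamma]}\prod_{q<p}\frac{[z_q-t]}{[z_q-t+\gamma]}.
\]
Reading the positions backwards, we also set $F^*_\mu(u;z)=F_{\{L+1-p\,:\,p\in\mu\}}(u;z_L,\dots,z_1)$.
\end{dfn}

If all $z_p$ are zero and $x_i=[-u_i]/[\gamma-u_i]$, then $F_\mu\prod_i[\gamma-u_i]$ is the modified Robbins polynomial $R^*_{(\mu_1-1,\dots,\mu_n-1)}(x_1,\dots,x_n;1,1,-\sqrt2)$ of \cite{FH25}. In general, $F_\mu$ is a Bethe wave function of the six-vertex model. The two properties in this section are known in that setting \cite{TV97,BP18}, and we prove them in our normalization.

Let $\tau_p$ be the transposition of the positions $p$ and $p+1$. We define a symmetric matrix $R_p(\theta)$, indexed by the $n$-subsets of $\{1,\dots,L\}$, as follows. If $\tau_p\mu=\mu$, then row $\mu$ is that of the identity matrix. Otherwise, its only nonzero entries are
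\[
R_p(\theta)_{\mu,\mu}=\frac1{[\theta+\gamma]},\qquad
R_p(\theta)_{\mu,\tau_p\mu}=\frac{[\theta]}{[\theta+\gamma]}.
\]
These are the six-vertex weights for a crossing of two adjacent lines. As $[\gamma+\theta][\gamma-\theta]=1-[\theta]^2$, we have $R_p(\theta)R_p(-\theta)=1$. We regard $F$ and $F^*$ as column vectors indexed by $\mu$.

\begin{lem}\label{lem:exchange}
With $\theta=z_p-z_{p+1}$, we have
\[
F(u;z)=R_p(\theta)F(u;\tau_pz)\quad\text{and}\quad F^*(u;z)=R_p(-\theta)F^*(u;\tau_pz).
\]
\end{lem}

\begin{proof}
The second identity is the first one for the reversed sequence. For $q\ne p,p+1$, the function $\varphi_q$ is symmetric in $z_p$ and $z_{p+1}$. This settles the first identity for those $\mu$ that contain neither $p$ nor $p+1$, and reduces it to $n=1$ if $\mu$ contains exactly one of them. With $\alpha=z_p-u_1$ and $\beta=z_{p+1}-u_1$, the two cases for $n=1$ are the identities
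\[
[\theta+\gamma][\beta+\gamma]=[\alpha+\gamma]+[\theta][\beta],\qquad
[\theta+\gamma][\alpha]=[\beta]+[\theta][\alpha+\gamma].
\]
Finally, let $\mu_i=p$ and $\mu_{i+1}=p+1$. Up to a factor that is symmetric both in $z_p,z_{p+1}$ and in $u_i,u_{i+1}$, the product $\varphi_p(u_i)\varphi_{p+1}(u_{i+1})$ is $[z_{p+1}-u_i+\gamma][z_p-u_{i+1}]$. Subtracting its image under $\tau_p$ leaves $[z_{p+1}-z_p][u_i-u_{i+1}-\gamma]$. After multiplication by $[u_i-u_{i+1}+\gamma]$, this is symmetric in $u_i$ and $u_{i+1}$. So are all other factors under the antisymmetrizer, and hence $F_\mu(u;z)-F_\mu(u;\tau_pz)=0$.
\end{proof}

Suppose now that $z'$ arises from $z$ by a sequence of adjacent transpositions. To each of them we attach the matrix $R_p(\theta)$, where $\theta$ is the parameter in position $p$ minus the one in position $p+1$ just before they are exchanged. Let $T$ be the product of these matrices from left to right. For an $n$-subset $I$, we write $z_I=(z_p)_{p\in I}$ and
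\[
w_I=\prod_{p\in I,\ q\notin I}\frac{[z_q-z_p+\gamma]}{[z_q-z_p]}.
\]

\begin{prop}\label{prop:expansion}
If no two of the parameters differ by $0$ or $\pm\gamma$ modulo $\pi$, then
\[
T_{\mu,\nu}=\sum_{|I|=n}w_I\,F_\mu(z_I;z)\,F^*_\nu(z_I;z').
\]
\end{prop}

\begin{proof}
We first show that, for all $n$-subsets $I$ and $J$,
\begin{equation}\label{eq:orth}
\sum_\mu F_\mu(z_I;z')F^*_\mu(z_J;z')=\delta_{I,J}/w_I .
\end{equation}
By Lemma~\ref{lem:exchange}, the left-hand side does not depend on the order of the entries of $z'$. After relabelling, we may thus assume $z'=z$ and $I=\{1,\dots,n\}$. Since $\varphi_p(z_q)=0$ for $q<p$, the value $F_\mu(z_I;z)$ is zero unless $\mu=I$. For $\mu=I$, only the term that assigns $z_p$ to position $p$ survives, and it equals~$1$. Likewise, a nonzero term of $F^*_I(z_J;z)$ assigns to each position $p\le n$ a parameter $z_q$ with $q\le p$. This forces $J=I$ and $q=p$, and the term equals $1/w_I$.

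Equation~\eqref{eq:orth} says that two square matrices are inverse to each other. Multiplying them in the other order gives $\sum_Iw_IF_\mu(z_I;z')F^*_\nu(z_I;z')=\delta_{\mu,\nu}$. The assertion follows because $TF(u;z')=F(u;z)$ by Lemma~\ref{lem:exchange}.
\end{proof}

\section{A Littlewood-type identity}\label{sec:littlewood}

Let $P_1,\dots,P_n$, $Q_1,\dots,Q_n$ and $a_1,\dots,a_M$ be indeterminates, and put
\[
\Pi_l(i)=\prod_{r=1}^{l}\frac{a_r-P_i}{a_r-Q_i}.
\]
In the next theorem, the antisymmetrizer permutes the pairs $(P_i,Q_i)$.

\begin{thm}\label{thm:littlewood}
For all $n,M\ge0$, we have
\begin{multline}\label{eq:littlewood}
\sum_{1\le l_1<\dots<l_n\le M}\asym\left[\prod_{1\le i<j\le n}(P_i-Q_j)\prod_{i=1}^n\bigl(\Pi_{l_i-1}(i)-\Pi_{l_i}(i)\bigr)\right]\\
=\det_{1\le i,j\le n}\left(P_i^{n-j}-\Pi_M(i)\,Q_i^{n-j}\right).
\end{multline}
\end{thm}

This identity is a tool for us, and it has several close relatives. It is an inhomogeneous form of Fischer's bounded Littlewood identity \cite{Fis24}. For $M=n$, it leads to Tsuchiya's determinant \cite{Tsu98}. Determinants of the same shape express partial domain wall partition functions \cite{FW12}, and antisymmetrizers with two independent sets of variables are used in \cite{FS23}. Recent unbounded Littlewood identities for spin Hall--Littlewood functions can be found in \cite{FG26,GK26}.

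\begin{proof}
Both sides equal $1$ if $n=0$, and both vanish if $M=0<n$. We proceed by induction on $M$. Neither side changes if we add the same constant to all $P_i$, $Q_i$ and $a_l$, so we may assume $a_1=0$. Put $X_i=P_i/Q_i$ and $Y_i=\Pi_M(i)/X_i$.

Denote the left-hand side by $S$, and let $S'$ be the corresponding sum for $a_2,\dots,a_M$. We write $S'_h$ for the latter sum in the $n-1$ pairs other than $(P_h,Q_h)$. Distinguishing between $l_1>1$ and $l_1=1$, we obtain the recursion
\begin{equation}\label{eq:rec}
\frac{S}{X_1\cdots X_n}=S'+\sum_{h=1}^n(-1)^{h-1}\left(X_h^{-1}-1\right)\prod_{j\ne h}(P_h-Q_j)\;S'_h .
\end{equation}
For a Laurent polynomial $f(y)$, let $\mathbf c(f)$ be the column with entries $f(P_i)-Y_if(Q_i)$. We choose $f(y)=y^{-1}\prod_{j=1}^n(y-Q_j)$. As $f(Q_h)=0$, the $h$th entry of $-\mathbf c(f)$ is $(X_h^{-1}-1)\prod_{j\ne h}(P_h-Q_j)$. By the induction hypothesis, the sum over $h$ is an expansion along this column, and the right-hand side of \eqref{eq:rec} equals
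\[
\det\bigl(\mathbf c(y^{n-1}-f),\mathbf c(y^{n-2}),\dots,\mathbf c(y^0)\bigr).
\]
Now $y^{n-1}-f$ is $(-1)^{n-1}Q_1\cdots Q_n\,y^{-1}$ plus a linear combination of $y^0,\dots,y^{n-2}$. We remove this combination by column operations and move the first column to the end. This gives
\[
S=P_1\cdots P_n\det\bigl(\mathbf c(y^{n-2}),\dots,\mathbf c(y^{-1})\bigr)
=\det_{1\le i,j\le n}\left(P_i^{n-j}-X_iY_iQ_i^{n-j}\right).\qedhere
\]
\end{proof}

To apply the theorem to Robbins functions, suppose that $z$ begins with
\[
z_1,\dots,z_e,\ d_1,h_1,\ \dots,\ d_M,h_M,\qquad\text{where } d_l+h_l=\sigma\text{ for all }l.
\]
Fix a number $\kappa$, and give the positions of $d_l$ and $h_l$ the respective weights
\begin{equation}\label{eq:wall}
\frac{[\kappa-d_l]}{[h_l-d_l+\gamma]}\qquad\text{and}\qquad\frac{[h_l+\gamma-\kappa]}{[h_l-d_l+\gamma]}.
\end{equation}
These are U-turn weights in the sense of \cite{Tsu98,Kup02}. If $\mu$ consists of one position from each of $n$ different pairs $(d_l,h_l)$, its \emph{wall weight} $\omega(\mu)$ is the product of the weights of these positions. For all other $\mu$, we set $\omega(\mu)=0$.

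\begin{cor}\label{cor:wall}
Let $a_l=\cos(h_l-d_l)$, $P_i=\cos(\sigma-2u_i)$ and $Q_i=\cos(\sigma+2\gamma-2u_i)$. Then
\[
\sum_\mu\omega(\mu)F_\mu(u;z)=\prod_{i=1}^n\left(\frac{[\kappa-u_i]}{P_i-Q_i}\prod_{q=1}^e\frac{[z_q-u_i]}{[z_q-u_i+\gamma]}\right)
\frac{\det\left(P_i^{n-j}-\Pi_M(i)Q_i^{n-j}\right)}{\prod_{i<j}[u_i-u_j][\sigma+\gamma-u_i-u_j]}.
\]
\end{cor}

\begin{proof}
From \eqref{eq:trig}, we have
\begin{gather*}
[d_l-u_i][h_l-u_i]=a_l-P_i,\qquad [d_l-u_i+\gamma][h_l-u_i+\gamma]=a_l-Q_i,\\
[\kappa-d_l][h_l-u_i+\gamma]+[h_l+\gamma-\kappa][d_l-u_i]=[h_l-d_l+\gamma][\kappa-u_i].
\end{gather*}
Apart from the product over $q\le e$, the weighted sum of the two functions $\varphi_p(u_i)$ of the $l$th pair is therefore
\[
\frac{[\kappa-u_i]}{a_l-Q_i}\,\Pi_{l-1}(i)=\frac{[\kappa-u_i]}{P_i-Q_i}\bigl(\Pi_{l-1}(i)-\Pi_l(i)\bigr).
\]
Moreover,
\begin{equation}\label{eq:PQ}
P_i-Q_j=[\sigma+\gamma-u_i-u_j][u_i-u_j+\gamma].
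\end{equation}
The first factor on the right is symmetric in $u_i$ and $u_j$, so its product over $i<j$ can be taken out of the antisymmetrizer. Now Theorem~\ref{thm:littlewood} applies.
\end{proof}

\section{Six-vertex model configurations}\label{sec:six}

The edges of the grid lie on horizontal lines $\lH_1,\dots,\lH_N$, numbered from the bottom, vertical lines $\lV_1,\dots,\lV_n$, numbered from the left, and diagonal lines $\lD_l=\{(j,h):j+h=l\}$ with $2\le l\le N+n$. We add a line $\lD_1$ that meets no vertex. Read from the south-west corner to the north-east corner, the lines enter and leave the grid in the respective orders
\begin{align*}
z&:\quad \lD_1,\lH_1,\dots,\lD_N,\lH_N,\ \lD_{N+1},\lV_1,\dots,\lD_{N+n},\lV_n,\\
z'&:\quad \lD_1,\lV_1,\dots,\lD_n,\lV_n,\ \lD_{n+1},\lH_1,\dots,\lD_{n+N},\lH_N.
\end{align*}
We call the first $2n$ lines of $z'$ the \emph{south lines} and the others the \emph{east lines}. Let $v_1,\dots,v_{N+n}$ be small, distinct, positive numbers. We identify the lines with the spectral parameters
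\begin{equation}\label{eq:param}
\lV_l=v_l,\qquad \lD_l=\frac\pi4-v_l,\qquad \lH_l=\frac\pi2+v_l ,
\end{equation}
which satisfy the hypothesis of Proposition~\ref{prop:expansion}.

We pass from $z$ to $z'$ by visiting the columns from left to right, each from top to bottom. At every vertex, three adjacent lines $\lH,\lD,\lV$ are reversed. We do this by exchanging $\lH$ with $\lD$, then $\lH$ with $\lV$, and then $\lD$ with $\lV$. This is the resolution of the triangular lattice into a kagome lattice \cite{Kel74,DFG20}. Let $T$ be the resulting product of matrices $R_p$. It is continuous at $v=0$.

\begin{lem}\label{lem:kagome}
At $v=0$, the entry $T_{\mu,\nu}$ is the number of twenty-vertex configurations with occupied incoming external edges $\mu$ and occupied outgoing external edges $\nu$, provided that $\mu$ and $\nu$ do not contain $\lD_1$.
\end{lem}

\begin{proof}
On its three positions, a vertex contributes $R_1(\pi/4)R_2(\pi/2)R_1(\pi/4)$. This product preserves the number of occupied positions and equals $1$ if that number is $0$ or $3$. If the number is $1$, then the product is
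\[
\frac12\begin{pmatrix}1&1&0\\1&1&0\\0&0&\sqrt2\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&\sqrt2\\0&\sqrt2&1\end{pmatrix}
\begin{pmatrix}1&1&0\\1&1&0\\0&0&\sqrt2\end{pmatrix}
=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}.
\]
The same holds for two occupied positions, since $R_p$ is invariant under complementation. Hence each of the twenty local states has weight~$1$.
\end{proof}

We equip both walls with weights of the form \eqref{eq:wall}.
\begin{itemize}
\item The west weight $\omega_{\mathrm W}$ belongs to the pairs $(\lD_l,\lH_l)$, $k<l\le N$, of $z$, with $\sigma=3\pi/4$ and $\kappa=\pi/4$. Here $\lH_l$ has weight $\cos v_l/\cos2v_l$ and $\lD_l$ has weight $\sin v_l/\cos 2v_l$.
\item The south weight $\omega_{\mathrm S}$ belongs to the pairs $(\lV_l,\lD_l)$, $n\ge l\ge1$, of the reversal of $z'$, with $\sigma=\pi/4$ and $\kappa=\pi/2$. Here $\lV_l$ has weight $\cos v_l/\cos2v_l$ and $\lD_l$ has weight $-\sin v_l/\cos 2v_l$.
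\end{itemize}
The partition function is
\[
Z(v)=\sum_{\mu,\nu}\omega_{\mathrm W}(\mu)\,T_{\mu,\nu}\,\omega_{\mathrm S}(\nu).
\]
At $v=0$, the diagonal lines have weight $0$ on both walls and their partners have weight~$1$. Lemma~\ref{lem:kagome} therefore gives
\begin{equation}\label{eq:limit}
\TV(m,n,k)=\lim_{v\to0}Z(v).
\end{equation}

In order to state the evaluation of $Z(v)$, let
\[
c(t)=\cos(\pi/4-2t),\quad s(t)=\sin(\pi/4-2t),\quad c_l=c(v_l),\quad s_l=s(v_l),\quad s_0=1/\sqrt2,
\]
and define the polynomials
\[
E(y)=\prod_{l=1}^k(s_l+y),\qquad W(y)=\prod_{l=k+1}^N(s_l+y),\qquad U(y)=(s_0+y)E(y)\prod_{l=1}^n(c_l+y).
\]
For a polynomial $p(y)$ and for $1\le j\le n$, we set
\[
g_p(y)=\frac1{W(y)}\left(p(y)-\frac{U(-y)}{U(y)}\,p(-y)\right),\qquad
\Lambda_j=\frac{U(s_j)W(s_j)}{\sqrt2\,s_j(c_j^2-s_j^2)E(c_j)}.
\]

\begin{thm}\label{thm:Z}
With $p_r(y)=(-y)^{n-r}$, we have
\begin{equation}\label{eq:Z}
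Z(v)=\frac{\Lambda_1\cdots\Lambda_n}{\prod_{1\le i<j\le n}(c_i-c_j)(c_i^2+c_j^2-1)}\,
\det_{1\le j,r\le n}\bigl(g_{p_r}(s_j)-g_{p_r}(c_j)\bigr).
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:expansion}, we have $Z(v)=\sum_Iw_I\,\mathcal W(z_I)\,\mathcal S(z_I)$, where
\[
\mathcal W(u)=\sum_\mu\omega_{\mathrm W}(\mu)F_\mu(u;z),\qquad
\mathcal S(u)=\sum_\nu\omega_{\mathrm S}(\nu)F^*_\nu(u;z').
\]

\emph{The south wall.} In the reversal of $z'$, the east lines precede all south lines. Hence $\mathcal S(z_I)=0$ if $I$ contains an east line. Let $I$ consist of south lines and put $u=z_I$. Corollary~\ref{cor:wall} applies with $a_l=c_l$, $P_i=c(u_i)$ and $Q_i=-s(u_i)$, and none of its denominators vanishes at $u$. We have
\[
c(\lV_l)=c(\lD_l)=c_l,\qquad s(\lV_l)=s_l,\qquad s(\lD_l)=-s_l .
\]
Consequently, $\Pi_n(i)=0$ for all $i$, and the determinant in Corollary~\ref{cor:wall} is
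\begin{equation}\label{eq:vdm}
\prod_{i<j}\bigl(c(u_i)-c(u_j)\bigr)=\prod_{i<j}[u_i-u_j][\pi/4-u_i-u_j].
\end{equation}
It vanishes if $I$ contains both $\lV_l$ and $\lD_l$ for some $l$. Thus only the $2^n$ sets with $u_j\in\{\lV_j,\lD_j\}$ for $j=1,\dots,n$ contribute.

For such a set, the south lines outside $I$ are $\pi/4-u_1,\dots,\pi/4-u_n$. The factors of $w_I$ that involve east lines cancel the products over $q$ in Corollary~\ref{cor:wall}. The remaining factors of $w_I$ are $\prod_{i,j=1}^n[\pi/2-u_i-u_j]/[\pi/4-u_i-u_j]$. Using \eqref{eq:vdm} as well as $[\pi/2-2t]=c(t)+s(t)$ and $[\pi/4-2t]=\sqrt2\,s(t)$, we find
\begin{equation}\label{eq:south}
w_I\,\mathcal S(u)=\prod_{j=1}^n\frac{[\pi/2-u_j]}{\sqrt2\,y_j}\prod_{i<j}\frac{[\pi/2-u_i-u_j]}{[\pi/4-u_i-u_j]},
\qquad\text{where } y_j=s(u_j)=\pm s_j .
\end{equation}

\emph{The west wall.} Now Corollary~\ref{cor:wall} applies with $a_l=s_{k+l}$, $P_j=-y_j$ and $Q_j=-c_j$. The $2k$ lines in front of the weighted pairs contribute $E(y_j)/E(c_j)$ for each $j$. Hence
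\begin{equation}\label{eq:west}
\mathcal W(u)=\prod_{j=1}^n\frac{[\pi/4-u_j]\,E(y_j)}{(c_j-y_j)\,E(c_j)}\cdot
\frac{\det\limits_{1\le j,r\le n}\left(p_r(y_j)-\frac{W(y_j)}{W(c_j)}\,p_r(c_j)\right)}{\prod_{i<j}[u_i-u_j][u_i+u_j]}.
\end{equation}

\emph{The sum over the signs.} For the south and the west wall, respectively, \eqref{eq:PQ} reads
\[
c_i+y_j=[\pi/2-u_i-u_j][u_i-u_j+\gamma],\qquad c_j-y_i=[u_i+u_j][u_i-u_j+\gamma].
\]
As $y_i^2=1-c_i^2$, the factor of a pair $i<j$ in the product of \eqref{eq:south} and \eqref{eq:west} is
\[
\frac{[\pi/2-u_i-u_j]}{(c_i-c_j)[u_i+u_j]}=\frac{c_i+y_j}{(c_i-c_j)(c_j-y_i)}
=\frac{(c_i+y_j)(c_j+y_i)}{(c_i-c_j)(c_i^2+c_j^2-1)}.
\]
This is the decisive point: the last denominator is independent of the signs, and each factor of the numerator depends on only one of them. We move $\prod_{i\ne j}(c_i+y_j)$ into row $j$ of the determinant, along with the other factors indexed by $j$, and use $[\pi/2-u_j][\pi/4-u_j]=s_0+y_j$. The entry in position $(j,r)$ becomes
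\begin{equation}\label{eq:row}
\frac{U(y_j)}{\sqrt2\,y_j(c_j^2-s_j^2)E(c_j)}\left(p_r(y_j)-\frac{W(y_j)}{W(c_j)}\,p_r(c_j)\right).
\end{equation}
By multilinearity, we may now sum over $y_j=\pm s_j$ in each row separately. Since $j\le n\le N$, we have $U(-s_j)W(-s_j)=0$. The two values of \eqref{eq:row} thus add up to
\[
\Lambda_j\left(\frac{p_r(s_j)}{W(s_j)}-\frac{p_r(c_j)}{W(c_j)}-\frac{U(-s_j)\,p_r(-s_j)}{U(s_j)W(s_j)}\right).
\]
This equals $\Lambda_j\bigl(g_{p_r}(s_j)-g_{p_r}(c_j)\bigr)$ because $U(-c_j)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:proof}

For power series $f_0,\dots,f_{n-1}$, we abbreviate
\[
\Delta(f_i)=\det_{0\le i,j\le n-1}\left(\langle x^{2j+1}\rangle f_i(x)\right).
\]
The following lemma takes the place of the substitution rule for Pfaffians that is used in \cite{FH25}.

\begin{lem}\label{lem:subst}
Let $e(x)=1+\cdots$ be an even power series, and let $w(x)=x+\cdots$ be an odd one. Then $\Delta\bigl(e(x)f_i(w(x))\bigr)=\Delta(f_i)$.
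\end{lem}

\begin{proof}
The linear map $f\mapsto e\cdot(f\circ w)$ sends even series to even series, and it sends $x^{2j+1}$ to $x^{2j+1}$ plus higher odd powers. It therefore multiplies our matrix by a unitriangular one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By \eqref{eq:limit}, we have to let $v\to0$ in \eqref{eq:Z}. First we replace $p_1,\dots,p_n$ by
\[
q_i(y)=(s_0-y)^i(s_0+y)^{n-1-i},\qquad 0\le i\le n-1 .
\]
For indeterminates $t_1,\dots,t_n$, the Vandermonde evaluation gives $\det(p_r(t_j))=\prod_{i<j}(t_j-t_i)$ and $\det(q_i(t_j))=\prod_{i<j}\sqrt2\,(t_i-t_j)$. Since $g_p$ is linear in $p$, the determinant in \eqref{eq:Z} is $(-\sqrt2)^{-\binom n2}$ times the one formed with the $q_i$.

Put $x_j=\tan v_j$ and $y(x)=(1-2x-x^2)/\bigl(\sqrt2(1+x^2)\bigr)$. Then $s_j=y(x_j)$, $c_j=y(-x_j)$, and
\[
s_0+y(x)=\frac{\sqrt2\,(1-x)}{1+x^2},\qquad \frac{s_0-y(x)}{s_0+y(x)}=\xi .
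\]
The function $g_{q_i}(y(x))$ is analytic in $(x,v)$ near the origin. At $v=0$, we have $U(y)=(s_0+y)^{n+k+1}$ and $W(y)=(s_0+y)^{n+m}$, so that
\[
g_{q_i}(y(x))\big|_{v=0}=2^{-(m+1)/2}(1+x^2)^{m+1}f_i(x),\qquad f_i(x)=\frac{\xi^i-\xi^{2n+k-i}}{(1-x)^{m+1}}.
\]
Moreover, $\bigl(g_{q_i}(y(x))-g_{q_i}(y(-x))\bigr)/(2x)$ is an analytic function of $(x^2,v)$. Its divided differences at the points $x_1^2,\dots,x_n^2$ tend to its Taylor coefficients at the origin. Together with Lemma~\ref{lem:subst}, this shows that
\[
\frac{\det\bigl(g_{q_i}(s_j)-g_{q_i}(c_j)\bigr)}{\prod_j2x_j\prod_{i<j}(x_j^2-x_i^2)}\longrightarrow2^{-n(m+1)/2}\,\Delta(f_i).
\]
It remains to collect the prefactors. From \eqref{eq:vdm} and $c_j^2=(1+\sin4v_j)/2$, we get
\[
c_i-c_j\sim\sqrt2\,(x_i-x_j),\qquad c_i^2+c_j^2-1\sim2(x_i+x_j),\qquad c_j^2-s_j^2\sim4x_j .
\]
Therefore,
\[
2x_j\Lambda_j\longrightarrow2^{\,n-1+(m+1)/2},\qquad
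\frac{x_j^2-x_i^2}{-\sqrt2\,(c_i-c_j)(c_i^2+c_j^2-1)}\longrightarrow\frac14 .
\]
Altogether, $Z(v)$ tends to $2^{n(n-1)}4^{-\binom n2}\Delta(f_i)=\Delta(f_i)$.
\end{proof}

\section{How to recover the domino tilings}\label{sec:domino}

The two powers of $\xi$ in \eqref{eq:det} turn out to be the two terms of the reflection principle.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Call height minus abscissa the \emph{level} of a point. The step $(1,1)$ preserves the level, whereas $(1,-1)$ and $(2,0)$ lower it by~$2$. The Schr\"oder paths from a given point that lower the level by $2d$ in total thus have the generating function $(x+x^2)^d/(1-x)^{d+1}=\xi^d/(1-x)$ with respect to horizontal length.

All our end points have level $-2r$ and lie below height $2n+k$. By reflecting the initial segment, the paths from $(0,2i)$ to such a point that reach height $2n+k$ correspond to all paths from $(0,2(2n+k-i))$ to it. The number of admissible paths from the $i$th starting point to the $j$th end point is hence
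\[
\langle x^{2j+1+r}\rangle\frac{\xi^{i+r}-\xi^{2n+k-i+r}}{1-x}
=\langle x^{2j+1}\rangle(1-x^2)^r\,\frac{\xi^{i}-\xi^{2n+k-i}}{(1-x)^{2r+1}}.
\]
The paths stay in the wedge between the vertical line through the starting points and the diagonal line through the end points. They visit only points with even coordinate sum, so vertex-disjoint paths do not cross. Such paths can therefore only join the points in the given order. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV85}, the number of families is the determinant of the numbers above. Lemma~\ref{lem:subst} removes the factor $(1-x^2)^r$, and we arrive at \eqref{eq:det} with $m=2r$.
\end{proof}

In view of \cite{Pac97}, the case $k=r=0$ already implies Corollary~\ref{cor:square}. We give a direct derivation from the determinant.

\begin{proof}[Proof of Corollary~\ref{cor:square}]
Let $m=k=0$ and $\lambda_a=4\cos^2\frac{a\pi}{2n+1}$. Since $1+\xi=(1+x^2)/(1-x)$, the series
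\[
w=\frac{\xi}{(1+\xi)^2}=\frac{x(1-x^2)}{(1+x^2)^2}
\]
is odd. Pairing conjugate roots of unity gives
\begin{equation}\label{eq:cyclo}
\frac{1-\xi^{2n+1}}{1-\xi}=\prod_{a=1}^n\bigl((1+\xi)^2-\lambda_a\xi\bigr)=(1+\xi)^{2n}\prod_{a=1}^n(1-\lambda_aw).
\end{equation}
In the same way, $1-\xi^{2n-2i}=(1-\xi^2)(1+\xi)^{2(n-1-i)}\rho_i(w)$ for a polynomial $\rho_i$ of degree at most $n-1-i$ with $\rho_i(0)=1$. Modulo $x^{2n+1}$, it follows that
\[
(1+x^2)\frac{\xi^i-\xi^{2n-i}}{1-x}\equiv\frac{(1+\xi)(\xi^i-\xi^{2n-i})}{1-\xi^{2n+1}}=\frac{w^i\rho_i(w)}{\prod_{a=1}^n(1-\lambda_aw)}.
\]
We apply Lemma~\ref{lem:subst} and remove the $\rho_i$ by unitriangular row operations. In terms of complete symmetric polynomials and Schur polynomials, the Jacobi--Trudi and bialternant formulas now give
\[
\TV(0,n,0)=\det_{0\le i,j\le n-1}\bigl(h_{2j+1-i}(\lambda)\bigr)=s_{(n,n-1,\dots,1)}(\lambda)
=\prod_{a=1}^n\lambda_a\prod_{a<b}(\lambda_a+\lambda_b).
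\]
Setting $\xi=-1$ in the first equality of \eqref{eq:cyclo} shows $\prod_a\lambda_a=1$, and we obtain \eqref{eq:bn}. The limit follows since the logarithm of the number $2^nb_n^2$ of tilings of the square is asymptotic to $4n^2G/\pi$ \cite{Kas61}.
\end{proof}

\section{Two open problems}

Let $m=0$. Prolonging all paths vertically embeds the configurations for $k$ into those for $k+1$. Each configuration on the quadrangle thus has a \emph{depth}, namely the least $k$ for which it occurs. Theorem~\ref{thm:paths} says that the depth is distributed like the maximal height of the top Schr\"oder path minus $2n-1$, where no height restriction is imposed on the paths. Our proof of this fact is computational.

\begin{prob}
Find a bijection between twenty-vertex configurations on the quadrangle and families of Schr\"oder paths that sends the one statistic to the other.
\end{prob}

For alternating sign matrices, Ayyer, Chhita and Johansson \cite{ACJ23} started from Zeilberger's theorem and derived GOE Tracy--Widom fluctuations for the maximum of the top path. Theorem~\ref{thm:det} supplies the corresponding exact formula for the twenty-vertex model, but we have not carried out its asymptotic analysis.

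\begin{prob}
Show that the depth of a uniformly random configuration, centred and divided by a suitable multiple of $n^{1/3}$, converges to the GOE Tracy--Widom distribution.
\end{prob}

\end{document}
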